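\documentclass[twoside,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amscd}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{assump}[subsubsection]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsubsection}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\title[Embedding the Space of Twisted Stable Maps]{A Short Proof of the Embedding Theorem for Twisted Stable Maps to a Quotient Stack}
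\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abramovich, Graber, Olsson and Tseng embedded the stack of twisted stable maps to a tame quotient stack into a smooth Deligne-Mumford quotient stack. We prove their theorem without generating sheaves, Hilbert functors or Quot functors. The point is that an automorphism of a twisted stable map is determined on the non-stacky part of the curve. We also make explicit two conditions, on the base and on automorphisms in positive characteristic, without which the statement fails.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $B$ is a quasi-compact and quasi-separated base scheme. Projective and quasi-projective morphisms are understood as in \cite{EGA}. A linear algebraic group is a closed subgroup scheme of some $GL_{s,B}$, flat and of finite presentation over $B$.

Abramovich and Vistoli \cite{AV} constructed the stack $\K=\K_{g,n}(\X,d)$ of twisted stable maps of genus $g$ and degree $d$, with $n$ markings, to a tame stack $\X$. Orbifold Gromov-Witten theory calls for an embedding of $\K$ into a smooth stack. Abramovich, Graber, Olsson and Tseng \cite{AGOT} provided one for the following targets.

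\begin{assump}\label{target}
We have $\X=[M/G]$, with $M$ a quasi-projective scheme and $G$ a linear algebraic group. Moreover $\X$ is a tame Deligne-Mumford stack, proper and finitely presented over $B$, and its coarse moduli space $X$ is quasi-projective.
\end{assump}

Let $\K^\circ\subset\K$ be the open substack where the automorphism group schemes are \'etale. It is the largest Deligne-Mumford open substack, and it is all of $\K$ in characteristic $0$. We say that $B$ has the \emph{resolution property} if every finitely presented $\sO_B$-module is a quotient of a vector bundle. This holds if $B$ is affine, or more generally has an ample invertible sheaf.

\begin{theorem}\label{main}
Suppose that $\X$ satisfies Assumption \ref{target} and that $B$ has the resolution property. Then there is a locally closed immersion
$$\K^\circ\longrightarrow[\sP/GL_r],$$
where $\sP$ is a smooth quasi-projective $B$-scheme and $[\sP/GL_r]$ is Deligne-Mumford. In particular, every Deligne-Mumford connected component of $\K$ has such an immersion.
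\end{theorem}

This is the main theorem of \cite{AGOT}, with two conditions made explicit. In that paper $\K$ is taken to be Deligne-Mumford, and the base is reduced to a Noetherian one with no further hypothesis. We show in Section \ref{other} that neither condition can be omitted. We also embed all of $\K$, in any characteristic, into a smooth quotient stack with finite stabilizers. The conclusion of the theorem is preserved by every base change $B'\to B$. We do not treat the other results of \cite{AGOT}, such as the equivariant refinement.

The proof in \cite{AGOT} uses a generating sheaf to embed twisted curves into an auxiliary stack. It identifies a rigidification of $\K$ with a locally closed locus in a product of the Hilbert schemes of Olsson and Starr \cite{OS}, and then passes through Quot schemes to Grassmannians. Olsson and Webb (\cite{OW}, Section 8) extend the quotient structure to weighted markings, again by constructing an immersion into an auxiliary quotient stack.

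Here we never embed or parametrize twisted curves. We only check that automorphisms act faithfully on a vector bundle on $\K$, and this can be done where the twisted curve is a scheme (Proposition \ref{faithful}). The frame bundle is then affine over the coarse moduli space of $\K$, and a single linear system embeds it. The one substantial input is the existence theorem of \cite{AV}, recalled in Section \ref{setup}. That theorem gives no quotient structure; whether every separated Deligne-Mumford stack has one is listed as an open question in \cite{AH}. It does give projectivity of the coarse space, which is quoted in \cite{AGOT} but not used in the proof there. We use it as a shortcut, and show in Section \ref{noproj} how to do without it.

Several of the ideas are borrowed. The polarization of the curves and the use of frames come from \cite{FuP} and \cite{AGOT}. That a twisted stable map is controlled by its non-stacky locus underlies the twisted objects of (\cite{AV}, Section 3). The faithful bundle criterion for quotient stacks, descent of the quotient property along flat projective morphisms, and the affineness of the frame bundle are due to Edidin, Hassett, Kresch and Vistoli (\cite{EHKV}, Lemmas 2.12 and 2.13, Remark 4.3). The passage from there to an embedding follows Kresch (\cite{Kr}, Theorem 5.3), who works over a field of characteristic $0$; see also \cite{FL}, and \cite{BOW} for tame stacks. Since $\K$ need not be tame, we prove what we need directly.

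Section \ref{pf} contains the whole proof of Theorem \ref{main}. Section \ref{other} discusses the hypotheses and is not needed for that proof.

\section{Proof of \ref{main}}\label{pf}

\subsection{}\label{setup}
Until Section \ref{conclusion} we take $B$ Noetherian, and we do not use the resolution property. Degrees are measured with a fixed relatively ample sheaf $\sO_X(1)$.

An object of $\K(S)$ is a twisted curve $(\C,\{\Sigma_i\})$ over $S$ with a representable morphism $f:\C\to\X_S$, such that the map $\bar f$ of coarse spaces is stable (\cite{AV}, Definitions 4.1.2 and 4.3.1). Our notation is
$$\begin{CD}
\C @>f>> \X_S\\
@V\pi VV @VVV\\
C @>\bar f>> X_S
\end{CD}$$
with $q:C\to S$ the structure morphism and $p_1,\dots,p_n$ the markings of $C$. The stack $\C$ is tame and proper over $S$, and is \'etale locally a nodal curve. The morphism $\pi$ is an isomorphism over the complement $U\subset C$ of the nodes and markings.

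We use two facts from \cite{AV}.
\begin{enumerate}
\item[(A)] $\K$ is a proper algebraic stack with finite diagonal, and its coarse moduli space $K$ is projective over $B$. The map $\K\to K$ is proper, quasi-finite and bijective (Theorems 1.4.1 and 2.2.1).
\item[(B)] \'Etale locally on its coarse space, a separated Deligne-Mumford stack of finite type is of the form $[Z/\Gamma]$, with $Z$ an affine scheme and $\Gamma$ a finite group. If the stack is tame, the order of $\Gamma$ may be taken invertible on $Z$, and pushforward to the coarse space preserves coherence (Lemma 2.2.3, and Lemma 2.3.4 with its proof).
\end{enumerate}

\begin{definition}
A vector bundle $\V$ on a stack $\Y$ is \emph{faithful} if $\Aut(y)\to\Aut(y^*\V)$ is injective for every scheme $T$ and every $y\in\Y(T)$.
\end{definition}

Let $\V$ be the bundle on $\X=[M/G]$ associated to an inclusion $G\subset GL_s$. An automorphism of an object of $\X$ is an automorphism of a $G$-torsor, and is determined by its action on the associated bundle. So $\V$ is faithful. This is our only use of the presentation of $\X$.

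Given an object of $\K(S)$, put
$$\sL=\omega_{C/S}(p_1+\dots+p_n)\otimes\bar f^*\sO_X(3),\qquad \F=\pi_*f^*\V .$$
By stability, $\sL$ has positive degree on each component of each fiber, so it is $q$-ample.

\begin{lemma}\label{bundle}
There is an integer $N>0$ with the following properties for every object of $\K$.
\begin{enumerate}
\item[{\rm (i)}] $\E_0=q_*\sL^N$ and $\E_1=q_*(\F\otimes\sL^N)$ are vector bundles compatible with base change. Thus they define vector bundles on $\K$.
\item[{\rm (ii)}] $\sL^N$ defines a closed immersion $C\to\proj(\E_0)$, and $q^*\E_1\to\F\otimes\sL^N$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
First take the family given by a smooth surjection $S\to\K$, with $S$ a Noetherian scheme. In a chart $[Z/\Gamma]$ of $\C$ as in (B), the coherent sheaf $\F$ is the direct summand of $H^0(Z,f^*\V)$ cut out by averaging over $\Gamma$. Hence $\F$ is flat over $S$ and compatible with base change.

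For large $N$, Serre's theorems give (ii) and the vanishing of the higher direct images of $\sL^N$ and $\F\otimes\sL^N$. Cohomology and base change then gives (i) (\cite{H}, Theorems III.8.8 and III.12.11). Every other object of $\K$ is \'etale locally a pullback of this one, so the same $N$ works for it.
\end{proof}

\subsection{Rigidification}\label{rigid}

\begin{proposition}\label{faithful}
The vector bundle $\E_0\oplus\E_1$ on $\K$ is faithful.
\end{proposition}

\begin{proof}
An automorphism of an object of $\K(S)$ is represented by an $S$-automorphism $\phi$ of $(\C,\{\Sigma_i\})$ and a $2$-isomorphism $\alpha:f\Rightarrow f\circ\phi$. It is the identity exactly when $\alpha=f(\beta)$ for some $\beta:\mathrm{id}_\C\Rightarrow\phi$, that is, when
$$\delta=(\mathrm{id}_\C,\phi,\alpha):\C\longrightarrow\C\times_{\X_S}\C$$
factors through the diagonal. Suppose that $(\phi,\alpha)$ acts trivially on $\E_0$ and $\E_1$.

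The closed immersion $C\to\proj(\E_0)$ is functorial, so $\phi$ induces the identity on $C$, and hence on $\sL$. Therefore $(\phi,\alpha)$ acts $\sO_C$-linearly on $\F$. This action is trivial, because $\F\otimes\sL^N$ is a quotient of $q^*\E_1$.

Now restrict to $U$, where $\C=C$ and $\F=f^*\V$. There $\phi$ is the identity, and $\alpha$ is an automorphism of $f|_U\in\X(U)$ acting trivially on $f^*\V|_U$. Since $\V$ is faithful, $\alpha|_U$ is the identity. So $\delta|_U$ factors through the diagonal.

The morphism $f$ is representable and separated, so its diagonal is a closed immersion. The preimage of the diagonal under $\delta$ is thus a closed substack of $\C$ containing $U$. But $\C\to S$ is flat and finitely presented with reduced fibers, and $U$ is dense in each fiber. Hence $U$ is schematically dense in $\C$ (apply \cite{EGA}, IV.11.10.10, on \'etale charts). The closed substack is therefore all of $\C$.
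\end{proof}

Add trivial summands to $\E_0\oplus\E_1$ on the finitely many connected components of $\K$, so as to obtain a faithful bundle $\E$ of constant rank $r$. Let
$$F=\underline{\mathrm{Isom}}_\K(\sO^{\oplus r},\E)\longrightarrow\K$$
be its frame bundle, a $GL_r$-torsor. An automorphism fixing a frame acts trivially on $\E$, so the objects of $F$ have no nontrivial automorphisms.

\subsection{Representability by a scheme}
By (A), $\K^\circ$ is the preimage of an open subscheme $K^\circ\subset K$, which is its coarse space. Let $F^\circ$ be the restriction of $F$ to $\K^\circ$.

\begin{lemma}\label{affine}
$F^\circ$ is a scheme, affine and of finite type over $K^\circ$.
\end{lemma}

\begin{proof}
It is of finite type because $\K$ is. Affine morphisms satisfy \'etale descent, so by (B) we may assume that $K^\circ$ is affine and $\K^\circ=[Z/\Gamma]$, with $Z$ affine. Then $F^\circ=[F_Z/\Gamma]$, where $F_Z$ is the frame bundle of $\E|_Z$, an affine scheme. Since $F^\circ$ has trivial stabilizers, $\Gamma$ acts freely on $F_Z$. Hence $F^\circ=\Spec H^0(F_Z,\sO)^\Gamma$.
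\end{proof}

Thus $\K^\circ=[F^\circ/GL_r]$. Pull back to $F^\circ$ a relatively ample invertible sheaf on $K$. The result is ample relative to $B$ because $F^\circ\to K^\circ$ is affine, and it is $GL_r$-linearized because $F^\circ\to K^\circ$ is invariant.

\subsection{An equivariant linear system}
The next lemma is standard (compare \cite{MFK}, Proposition 1.7, and \cite{Th}). We give a proof valid over our base.

\begin{lemma}\label{linear}
Let $h:Y\to B$ be a scheme of finite type with a $GL_r$-action and a linearized $h$-ample invertible sheaf $\M$. Then there is an equivariant locally closed immersion $Y\to\proj(\N\otimes_\ZZ W)$, where $\N$ is a coherent sheaf on $B$ with trivial action and $W$ is a representation of $GL_r$ on a free $\ZZ$-module of finite rank.
\end{lemma}

\begin{proof}
After replacing $\M$ by a power, we can find a coherent subsheaf $\N$ of $\sA=h_*\M$ which generates $\M$ and defines an immersion $Y\to\proj(\N)$. The linearization gives a coaction $\sA\to\sA\otimes_\ZZ\ZZ[GL_r]$, sending $a$ to the function $\gamma\mapsto\gamma a$.

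The ring $\ZZ[GL_r]$ is the increasing union of the subgroups
$$R_m={\det}^{-m}\cdot\{\text{polynomials of degree}\le(r+1)m\}.$$
Each $R_m$ is free of finite rank and stable under left translation, and $\ZZ[GL_r]/R_m$ is torsion-free by Gauss's lemma. So $\sA\otimes R_m$ is a subsheaf of $\sA\otimes\ZZ[GL_r]$, and for large $m$ it contains the image of $\N$. Put $W=R_m^\vee$ and define
$$u:\N\otimes W\to\sA,\qquad u(a\otimes w)=w(\gamma\mapsto\gamma a).$$
This map is equivariant for the action on $W$ dual to left translation. If $w_1\in W$ is evaluation at the identity, then $u(a\otimes w_1)=a$.

Hence $u$ defines an equivariant morphism $j:Y\to\proj(\N\otimes W)$. It lands in the domain of the linear projection to $\proj(\N)$ given by $w_1$, and its composite with that projection is an immersion. Therefore $j$ is an immersion.
\end{proof}

\subsection{Conclusion of the proof of \ref{main}}\label{conclusion}
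For Noetherian $B$, Lemma \ref{linear} applied to $F^\circ$ gives
$$\K^\circ=[F^\circ/GL_r]\hookrightarrow[\proj(\N\otimes W)/GL_r].$$
For general $B$, the data of Assumption \ref{target} and the sheaf $\sO_X(1)$ descend to a scheme of finite type over $\ZZ$, by the usual limit arguments (\cite{EGA}, IV.8; \cite{Ry}). The formation of $X$ commutes with base change by tameness (\cite{AV}, Lemma 2.3.3), and so does the formation of $\K^\circ$. Pulling back, we get the same immersion over $B$, with $\N$ finitely presented.

By the resolution property, $\N$ is a quotient of a vector bundle $\N'$. So $F^\circ$ is equivariantly immersed in the smooth projective $B$-scheme $\proj=\proj(\N'\otimes W)$.

Let $I\to\proj$ be the stabilizer group scheme, with unit section $e$. Let $\sP\subset\proj$ be the complement of the support of the finitely presented sheaf $e^*\Omega_{I/\proj}$. It is a quasi-compact open subscheme, hence smooth and quasi-projective over $B$. Its points are exactly those with \'etale stabilizer. So $\sP$ is invariant and contains $F^\circ$. The stack $[\sP/GL_r]$ has unramified diagonal, and is therefore Deligne-Mumford (\cite{LMB}, Th\'eor\`eme 8.1). The required immersion is $[F^\circ/GL_r]\to[\sP/GL_r]$. \qed

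\section{Complements}\label{other}

\subsection{Inseparable maps}
Let $B$ be the spectrum of a field of characteristic $p>0$, and let $\X=\proj^1$. The stable map $t\mapsto t^p$ has $\mu_p$ in its automorphism group scheme. Immersions preserve automorphism group schemes, so the component of $\K_{0,0}(\proj^1,p)$ containing this map cannot be immersed in a Deligne-Mumford stack. In the same way, no open substack larger than $\K^\circ$ can appear in Theorem \ref{main}. For the whole stack we have the following.

\begin{proposition}\label{whole}
Suppose that $\X$ satisfies Assumption \ref{target}.
\begin{enumerate}
\item[{\rm (i)}] $\K$ is the quotient of a quasi-projective $B$-scheme by $GL_r$.
\item[{\rm (ii)}] If $B$ has the resolution property, there is a locally closed immersion $\K\to[\sP/GL_r]$, where $\sP$ is smooth and quasi-projective over $B$ and the action has finite stabilizers.
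\end{enumerate}
\end{proposition}

Only Lemma \ref{affine} needs a substitute. We use the argument of (\cite{EHKV}, Remark 4.3).

\begin{lemma}\label{chevalley}
Let $\Y$ be an algebraic stack of finite type with finite diagonal over a Noetherian scheme, whose coarse space $Y$ is a scheme. An algebraic space $Q$ which is affine over $\Y$ is affine over $Y$.
\end{lemma}

\begin{proof}
We may assume $Y$ affine. A stack of finite type over a Noetherian scheme with quasi-finite diagonal admits a finite surjection from a scheme (\cite{EHKV}, Theorem 2.7); let $Z\to\Y$ be one. Then $Z\to Y$ is proper and quasi-finite, so $Z$ and $Q\times_\Y Z$ are affine. Thus the separated Noetherian algebraic space $Q$ receives a finite surjection from an affine scheme. By Chevalley's theorem (\cite{Kn}, III.4.1), such a space is affine.
\end{proof}

\begin{proof}[Proof of Proposition \ref{whole}]
Over a Noetherian base, $F$ has trivial stabilizers, so it is an algebraic space. By Lemma \ref{chevalley} it is affine over $K$. Hence it is a scheme with a linearized relatively ample sheaf. After base change as in Section \ref{conclusion}, this gives (i), and in case (ii) an equivariant immersion $F\to\proj$.

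Let $\sP\subset\proj$ be the locus of finite stabilizers. It is invariant and contains $F$. It is open, by semicontinuity of the fiber dimension of $I\to\proj$ along $e$. It is quasi-compact, because locally on $B$ the action on $\proj$ is pulled back from $\Spec\ZZ$.
\end{proof}

\subsection{The base scheme}

\begin{proposition}
Let $B$ be connected. Suppose that for every $\X$ satisfying Assumption \ref{target}, each Deligne-Mumford component of $\K_{0,3}(\X,0)$ can be immersed in a Deligne-Mumford stack smooth over $B$. Then $B$ has the resolution property.
\end{proposition}

\begin{proof}
Given a finitely presented sheaf $\N$ on $B$, let $X=\Spec_B(\sO_B\oplus\N)$, where $\N$ is an ideal of square zero. This scheme is finite and finitely presented over $B$, so it satisfies Assumption \ref{target} with $G$ trivial. We have $\K_{0,3}(X,0)=X$, which is connected. An immersion of $X$ into a smooth Deligne-Mumford stack $\Y$ gives, along the section $B\subset X$, a surjection
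$$\Omega_{\Y/B}|_B\longrightarrow\Omega_{X/B}|_B=\N .$$
Its source is a vector bundle.
\end{proof}

For example, the conclusion of Theorem \ref{main} fails over the affine plane with doubled origin, which lacks the resolution property (see \cite{To}).

\subsection{Projectivity of the coarse space}\label{noproj}
The projectivity of $K$ served only to show that $F$ is a scheme with a linearized ample sheaf. The classical Hilbert scheme gives this as well. Again let $B$ be Noetherian.

Let $\K'$ classify twisted stable maps together with a linear embedding $\proj(\E_0)\to\proj^{r-1}$. It is open in a projective bundle over $\K$, so it has a separated coarse space $K'$ of finite type. The embedded coarse curve and its markings define a morphism
$$K'\longrightarrow H=\mathrm{Hilb}(\proj^{r-1}\times X)\times(\proj^{r-1})^n,$$
where the Hilbert polynomial is fixed by $g,n,d$ and $N$. A geometric point of the image determines $\bar f$ and the linear embedding. Only finitely many twisted stable maps lie over a given $\bar f$ (\cite{AV}, Theorem 1.4.1). So $K'\to H$ is quasi-finite and separated, hence quasi-affine by Zariski's main theorem (\cite{Kn}, II.6.15).

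A frame of $\E$ gives a surjection $\sO^{\oplus r}\to\E_0$, and so a morphism $F\to\K'$. This is affine, since $F$ is affine over $\K$ and $\K'\to\K$ is representable and separated. By Lemma \ref{chevalley}, $F\to K'$ is affine. Thus $F\to H$ is quasi-affine and $GL_r$-equivariant. The Pl\"ucker sheaf, tensored with $\sO(1)$ from each of the $n$ other factors, is linearized and relatively ample on $H$. Its pullback is the desired sheaf on $F$.

\end{document}
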